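\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\dd}{\,\mathrm d}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short proof for the $p$-Laplace inequality]{A Short Proof of the Volume-Growth Criterion for the $p$-Laplace Inequality on Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Gu, Hao, Huang and Sun. It states that, on a locally finite weighted graph with a complete $p$-adapted path metric, the inequality
\[
-\Delta_p u\ge \sigma(x)u^q,\qquad q>p-1>0,
\]
has no nontrivial nonnegative solution when
\[
\int_1^\infty
\frac{r^{\frac{pq}{p-1}-1}}{\nu(B_\rho(o,r))^{\frac{q-p+1}{p-1}}}\dd r=\infty,
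\qquad \nu=\sigma\mu .
\]
We test the inequality against one explicit function, estimate each edge by convexity, and sum over dyadic scales. The proof uses no Green function, flow decomposition or Hardy inequality, and it allows edges of any length.
\end{abstract}

\subjclass[2020]{Primary 35J92, 35R02; Secondary 35B53}
\keywords{weighted graph, $p$-Laplacian, Liouville theorem, volume growth, test function}

\maketitle

\section{Introduction}

Consider a weighted graph $(V,E,\mu)$ that is infinite, connected and locally finite. This note concerns nonnegative solutions of
\begin{equation}\label{eq:main}
-\Delta_p u\ge \sigma(x)u^q\qquad\text{on }V,
\end{equation}
with exponents $q>p-1>0$ and a potential $\sigma:V\to(0,\infty)$.

The first volume criteria for \eqref{eq:main} with $\sigma\equiv1$ were pointwise. They give nonexistence when
\[
\mu(B(o,n))\le Cn^{\frac{pq}{q-p+1}}(\log n)^{\frac{p-1}{q-p+1}}
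\qquad\text{for large }n,
\]
under an ellipticity condition on the weights such as (P$_0$), which asks that $\mu_{xy}/\mu(x)$ be bounded below on edges. This is due to Gu, Huang and Sun \cite{GHS23} for $p=2$ and to Ge and Wang \cite{GW25} for general $p$. Gu, Hao, Huang and Sun removed (P$_0$) and replaced the pointwise bound by an integral condition, in \cite{GHHS26a} for $p=2$ and in \cite{GHHS26b} for all $p$. The proof in \cite{GHHS26b} bounds the $\ell^q$-norm of a Dirichlet $p$-Green function from above by a Picone inequality. It bounds the same norm from below by decomposing the Green current into random paths, passing to the cable graph, and applying Hardy and parallel-sum inequalities.

On complete manifolds, the sharp pointwise criterion for $p=2$ is due to Grigor'yan and Sun \cite{GS14}, and the integral criterion was conjectured by Grigor'yan, Sun and Verbitsky \cite{GSV20}. Qin and Sun \cite{QS26} recently proved it for all $p$. They combine two test functions through a Caccioppoli estimate and H\"older's inequality. Their argument relies on the chain rule, and on the fact that the gradients of cutoffs at different scales have disjoint supports. Both fail on a graph: without (P$_0$) the values of $u$ at the two ends of an edge need not be comparable, and a single edge may cross many dyadic annuli.

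Our purpose is to give a direct proof of the main theorem of \cite{GHHS26b}. The notation is explained in Section~\ref{sec:pre}.

\begin{theorem}[{\cite[Theorem 1.1]{GHHS26b}}]\label{thm:main}
Suppose that $(V,E,\mu)$ is infinite, connected and locally finite, that $q>p-1>0$, and that $\nu=\sigma\mu$ with $\sigma:V\to(0,\infty)$. Let $\rho$ be an edge length that is $p$-adapted to $\nu$ and for which $(V,d_\rho)$ is complete. If
\begin{equation}\label{eq:volume}
\int_1^\infty
\frac{r^{\frac{pq}{p-1}-1}}{\nu(B_\rho(o,r))^{\frac{q-p+1}{p-1}}}\dd r=\infty
\end{equation}
for some $o\in V$, then $u\equiv0$ is the only nonnegative solution of \eqref{eq:main}.
\end{theorem}

For the constant potential, the criterion can be stated with the balls $B(o,n)$ of the graph distance.

\begin{theorem}[{\cite[Theorem 1.2]{GHHS26b}}]\label{thm:main2}
With $(V,E,\mu)$, $p$ and $q$ as above, suppose that
\begin{equation}\label{eq:series}
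\sum_{n=1}^\infty
\frac{n^{\frac{pq}{p-1}-1}}{\mu(B(o,n))^{\frac{q-p+1}{p-1}}}=\infty
\end{equation}
for some $o\in V$. Then $u\equiv0$ is the only nonnegative solution of $-\Delta_pu\ge u^q$.
\end{theorem}

We use the single test function
\[
\psi=\varphi^s\bigl(1+(1+u/t)^{-a}\bigr),
\]
where $\varphi$ is a cutoff. It is the sum of the two classical test functions of the Mitidieri--Pohozaev method \cite{MP01}. Two further ideas appear, for manifolds, in \cite{QS26}: keeping the mass of $u^q$ where the cutoff varies, as in Proposition~\ref{prop:mass}, and summing the increments of a negative power of the accumulated mass.

What is new here is the treatment of the two discrete obstacles. First, the factor multiplying $\varphi^s$ is convex, decreasing and lies between $1$ and $2$. This gives an edge inequality that involves $u$ at only one endpoint (Lemma~\ref{lem:edge}), and it replaces the chain rule, the Caccioppoli estimate and H\"older's inequality together. Second, we divide the measure $\nu$, rather than the vertex set, among the dyadic scales (Lemma~\ref{lem:split}), so long edges need no separate treatment. The proof does not distinguish between $p$-parabolic and non-$p$-parabolic graphs, and it does not use strict positivity of $u$.

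\section{Preliminaries}\label{sec:pre}

Each edge $x\sim y$ carries a weight $\mu_{xy}=\mu_{yx}>0$. We write $\mu(x)=\sum_{y\sim x}\mu_{xy}$, $\nu(x)=\sigma(x)\mu(x)$ and
\[
-\Delta_pu(x)=\frac1{\mu(x)}\sum_{y\sim x}\mu_{xy}|u(x)-u(y)|^{p-2}(u(x)-u(y)),
\]
where a term with $u(x)=u(y)$ is zero. Let $u\ge0$ solve \eqref{eq:main} and let $\psi\ge0$ have finite support. Multiply \eqref{eq:main} by $\psi\mu$, sum over $V$, and combine the two terms coming from each edge. This gives
\begin{equation}\label{eq:weak}
\sum_{V}\psi u^q\nu
\le\sum_{x\in V}\ \sum_{\substack{y\sim x\\ u(y)<u(x)}}
\mu_{xy}(u(x)-u(y))^{p-1}(\psi(x)-\psi(y)).
\end{equation}

\begin{definition}[Adapted length]
A symmetric function $\rho:E\to(0,\infty)$ is $p$-adapted to $\nu$ when every $x\in V$ satisfies
\begin{equation}\label{eq:adapted}
\sum_{y\sim x}\mu_{xy}\rho(x,y)^p\le\nu(x).
\end{equation}
\end{definition}

The distance $d_\rho(x,y)$ is the infimum of the $\rho$-lengths of the paths from $x$ to $y$. With $o$ fixed, put
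\[
|x|=d_\rho(o,x),\qquad B_\rho(o,r)=\{x:|x|\le r\},\qquad M(r)=\nu(B_\rho(o,r)).
\]
Completeness is used only to ensure that these balls are finite; see Lemma~\ref{lem:HR}.

We fix the exponents
\[
\eta=q-p+1>0,\qquad \theta=\frac q{p-1}>1,\qquad s=\frac{2pq}{\eta}>p.
\]
Since $\theta-1=\eta/(p-1)$, the integrand in \eqref{eq:volume} is $r^{p\theta-1}M(r)^{1-\theta}$. The letter $C$ denotes positive constants that depend only on $p$ and $q$, and $z_+=\max\{z,0\}$.

\begin{lemma}[Edge inequality]\label{lem:edge}
Let $h:[0,\infty)\to[1,2]$ be convex and differentiable, with $h'<0$. Let $u,\varphi:V\to[0,\infty)$ and $\psi=\varphi^sh(u)$. If $u(y)<u(x)$, then
\[
(u(x)-u(y))^{p-1}(\psi(x)-\psi(y))
\le(2s)^p\,\frac{\varphi(x)^{s-p}}{|h'(u(x))|^{p-1}}\,(\varphi(x)-\varphi(y))_+^p .
\]
\end{lemma}

\begin{proof}
If $\varphi(x)=0$, the left side is nonpositive, so assume $\varphi(x)>0$. Put
\[
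\delta=u(x)-u(y),\qquad A=2s(\varphi(x)-\varphi(y))_+,\qquad B=\varphi(x)|h'(u(x))|.
\]
By the convexity of $z\mapsto z^s$ and of $h$, and since $0<h\le2$,
\begin{align*}
\psi(x)-\psi(y)
&=h(u(y))\bigl(\varphi(x)^s-\varphi(y)^s\bigr)-\varphi(x)^s\bigl(h(u(y))-h(u(x))\bigr)\\
&\le\varphi(x)^{s-1}(A-B\delta).
\end{align*}
Finally, $\delta^{p-1}(A-B\delta)\le(A/B)^{p-1}A$, because the left side is positive only when $\delta<A/B$.
\end{proof}

\section{Cutoff functions and localized mass bound}\label{sec:mass}

For a finitely supported $\varphi:V\to[0,1]$, define
\[
\Gamma_\varphi(x)=\sum_{y\sim x}\mu_{xy}(\varphi(x)-\varphi(y))_+^p .
\]
Note that $\Gamma_\varphi$ vanishes wherever $\varphi$ does.

\begin{proposition}[Localized mass bound]\label{prop:mass}
Let $u\ge0$ solve \eqref{eq:main}, and let $\varphi:V\to[0,1]$ have finite support. Then
\begin{equation}\label{eq:mass}
\Bigl(\sum_V\varphi^su^q\nu\Bigr)^{\theta}
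\le C\Bigl(\sum_V\Gamma_\varphi\Bigr)^{\theta-1}\sum_V\varphi^su^q\Gamma_\varphi .
\end{equation}
\end{proposition}

\begin{proof}
Denote the three sums, from left to right, by $J$, $G$ and $H$. We may assume $J>0$. For $t>0$, take
\[
h(z)=1+(1+z/t)^{-a},\qquad a=\frac{\eta}{2(p-1)},
\]
which satisfies the hypotheses of Lemma~\ref{lem:edge}. The number $\beta=(1+a)(p-1)=q-\eta/2$ satisfies $0<\beta<q$ and $s-p=s\beta/q$. Since $\varphi\le1$, it follows that
\begin{align*}
\frac{\varphi^{s-p}}{|h'(u)|^{p-1}}
&=(t/a)^{p-1}\bigl(\varphi^{s/q}(1+u/t)\bigr)^{\beta}\\
&\le(t/a)^{p-1}\bigl(1+\varphi^{s/q}u/t\bigr)^{q}
\le C\bigl(t^{p-1}+t^{-\eta}\varphi^su^q\bigr).
\end{align*}
Now apply \eqref{eq:weak} to $\psi=\varphi^sh(u)\ge\varphi^s$ and use Lemma~\ref{lem:edge} on each edge. We obtain, with $K=K(p,q)>0$,
\[
J\le K\bigl(t^{p-1}G+t^{-\eta}H\bigr)\qquad\text{for all }t>0.
\]
In particular $G>0$, since $G=0$ would force $H=0$ and $J=0$. Choose $t$ so that $Kt^{p-1}G=J/2$. Then $Jt^\eta\le2KH$ and $t^\eta=(J/(2KG))^{\theta-1}$, which gives \eqref{eq:mass}.
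\end{proof}

We apply this bound to the usual dyadic cutoffs. Given $R>0$, define for $k\ge0$
\begin{equation}\label{eq:cutoffs}
r_k=2^kR,\qquad
\varphi_k(x)=\min\bigl\{1,(2-|x|/r_k)_+\bigr\},\qquad
\nu_k=r_k^p\,\Gamma_{\varphi_k}.
\end{equation}
The functions $\varphi_k$ increase with $k$ and equal $1$ on $B_\rho(o,R)$. Both $\varphi_k$ and $\nu_k$ vanish outside $B_\rho(o,r_{k+1})$.

\begin{lemma}[Splitting of the measure]\label{lem:split}
We have $\sum_{k\ge0}\nu_k\le\nu$ on $V$. In particular, $\sum_V\nu_k\le M(r_{k+1})$ for each $k$.
\end{lemma}

\begin{proof}
Let $x\sim y$. The number $\ell_k=r_k(\varphi_k(x)-\varphi_k(y))_+$ is the length of the set $\{r\in[r_k,r_{k+1}):|x|\le r<|y|\}$. These sets are disjoint, so $\sum_k\ell_k\le(|y|-|x|)_+\le\rho(x,y)$. As $p>1$, we get $\sum_k\ell_k^p\le\rho(x,y)^p$. Multiply by $\mu_{xy}$, sum over $y$, and use \eqref{eq:adapted}.
\end{proof}

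\section{Proof of Theorems~\ref{thm:main} and \ref{thm:main2}}

\begin{proposition}[Volume integral bound]\label{prop:integral}
Let $\rho$ be $p$-adapted to $\nu$ with $(V,d_\rho)$ complete, and let $u\ge0$ solve \eqref{eq:main}. If $R>0$ and $m=\sum_{B_\rho(o,R)}u^q\nu>0$, then
\begin{equation}\label{eq:integral}
\int_{2R}^\infty\frac{r^{p\theta-1}}{M(r)^{\theta-1}}\dd r\le Cm^{1-\theta}.
\end{equation}
\end{proposition}

\begin{proof}
With the notation \eqref{eq:cutoffs}, set
\[
J_k=\sum_V\varphi_k^su^q\nu,\qquad
D_k=\sum_V\varphi_k^su^q\nu_k,\qquad
S_k=m+D_0+\dots+D_k,
\]
and $S_{-1}=m$. These sums are finite because balls are finite. Clearly $m\le J_k$. Since $\varphi_j\le\varphi_k$ for $j\le k$, Lemma~\ref{lem:split} gives $D_0+\dots+D_k\le J_k$. Hence $S_k\le2J_k$, and Proposition~\ref{prop:mass} and Lemma~\ref{lem:split} yield
\[
S_k^\theta\le2^\theta J_k^\theta\le C\bigl(r_k^{-p}M(r_{k+1})\bigr)^{\theta-1}r_k^{-p}D_k .
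\]
As $M$ is nondecreasing and $D_k=S_k-S_{k-1}$, we conclude that
\[
\int_{r_{k+1}}^{r_{k+2}}\frac{r^{p\theta-1}}{M(r)^{\theta-1}}\dd r
\le\frac{(4r_k)^{p\theta}}{M(r_{k+1})^{\theta-1}}
\le C\,\frac{S_k-S_{k-1}}{S_k^\theta}
\le C\int_{S_{k-1}}^{S_k}\frac{\mathrm dz}{z^\theta}.
\]
Summing over $k\ge0$ bounds the left side of \eqref{eq:integral} by $C\int_m^\infty z^{-\theta}\dd z$, which equals $Cm^{1-\theta}/(\theta-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a nonnegative solution is positive at some vertex $x_0$, and take $R=1+|x_0|$. Then $m>0$, so the integral in \eqref{eq:volume} converges over $[2R,\infty)$ by Proposition~\ref{prop:integral}. It also converges over $[1,2R]$, because $M\ge\nu(o)>0$. This contradicts \eqref{eq:volume}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Here $\nu=\mu$, and $\rho\equiv1$ satisfies \eqref{eq:adapted}. Its path metric is the graph distance, which is complete. For $n\le r<n+1$ we have $M(r)=\mu(B(o,n))$ and $r^{p\theta-1}\ge n^{p\theta-1}$. Thus \eqref{eq:series} implies \eqref{eq:volume}, and Theorem~\ref{thm:main} applies.
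\end{proof}

\section{Appendix: Finiteness of balls}

The next lemma is part of the discrete Hopf--Rinow theorem; see \cite{HKMW13}. We include the standard argument to keep the note self-contained.

\begin{lemma}[Finite balls]\label{lem:HR}
If the graph is locally finite and $(V,d_\rho)$ is complete, then every ball $B_\rho(o,r)$ is finite.
\end{lemma}

\begin{proof}
Suppose that $B_\rho(o,r)$ is infinite. Then there are infinitely many self-avoiding paths from $o$ of $\rho$-length less than $r+1$. Ordered by extension, they form a locally finite tree. K\"onig's lemma gives distinct vertices $o=x_0\sim x_1\sim\cdots$ with $\sum_i\rho(x_i,x_{i+1})\le r+1$, so $(x_i)$ is a Cauchy sequence. Every vertex $x$ is an isolated point, since $d_\rho(x,y)\ge\min_{z\sim x}\rho(x,z)>0$ for $y\ne x$. Hence a sequence of distinct vertices cannot converge, which contradicts completeness.
\end{proof}

\end{document}
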